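# Tight bounds for broadcast in nonsplit networks with edgewise subdivisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A directed graph is nonsplit if any two nodes have a common in-neighbor. Sequences of such graphs are a standard model of unreliable communication. Függer, Nowak and Winkler proved that, in any such sequence on $n$ nodes, some node reaches all the others within $O(\log\log n)$ rounds, and left open whether this is optimal. This article shows that it is, even when the graph never changes: rounding midpoints in an edgewise subdivision of a simplex yields nonsplit graphs of radius at least $\lfloor\log_2\log_2 n\rfloor$. Moreover, we determine the worst-case reach of the best source after $t$ rounds up to an absolute constant factor: it is $\Theta(n^{1-2^{-t}})$. As an application, approximate agreement in arbitrary normed spaces takes $\Theta(\log\log n+\log(1/\varepsilon))$ rounds, whereas in Euclidean spaces no dependence on $n$ is needed.

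## 1 Introduction

### 1.1 Nonsplit networks

A distributed system with unreliable links can be described by a sequence of directed graphs, one per round, recording which messages are delivered. Such a graph is *nonsplit* if any two nodes hear from a common node. This condition holds in several classical failure models, including asynchronous rounds with a minority of crashes [4, 5]. It also governs weaker models, since a product of $n-1$ rooted graphs on $n$ nodes is nonsplit [4].

The most basic parameter of such a sequence is its *radius*, or broadcast time: the number of rounds until some node has reached all the others. Consensus on arbitrary input values cannot be obtained sooner. Függer, Nowak and Winkler proved that the radius is $O(\log\log n)$ [11]. Whether this can be improved was left open, both for sequences and for a single graph. This article settles the question, and closes the two related gaps in Table 1. Logarithms are in base 2 unless otherwise indicated.

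| Worst-case quantity | Previous bound | This article |
|---|---|---|
| Radius | $O(\log\log n)$ [11] | $\ge\lfloor\log\log n\rfloor$ |
| Reach of the best source in $t$ rounds | $\ge n^{1-2^{-t}}$, by the argument of [11] | $\le 11\,n^{1-2^{-t}}$ |
| Rounds for $\varepsilon$-agreement in normed spaces | $\ge\log(1/\varepsilon)$ [10] | $\log(1/\varepsilon)+\Theta(\log\log n)$ |

**Table 1.** Bounds for nonsplit networks on $n$ nodes.

### 1.2 Related work

Charron-Bost and Schiper bounded the radius by $O(\log n)$ [5]: pairing the nodes and passing to common in-neighbors halves their number in each round. The bound of [11] is, to our knowledge, the best available. For the larger class of rooted graphs, the broadcast time is linear in $n$. The lower bound is due to Zeiner, Schwarz and Schmid [16], and the upper bound to El-Hayek, Henzinger and Schmid [7].

The closest lower bounds come from additive number theory. Haight showed that for every $k$ there are a cyclic group and a subset $A$ such that $A-A$ is the whole group, but the $k$-fold sumset of $A$ is not [12]; see also Ruzsa [15]. If $A$ is translated to contain $0$, its Cayley graph is nonsplit and has radius greater than $k$. The radius is therefore unbounded. Anbalagan et al. used Haight's theorem in the same way to build digraphs of large girth in which small sets have a common in-neighbor [2]. We know of no estimate for these constructions that reaches $\log\log n$, and we do not use them.

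Approximate agreement is well studied in nonsplit networks. On the real line, the midpoint algorithm halves the diameter of the values in each round [3], which is optimal for $n\ge3$ [10]. In inner product spaces, Függer and Nowak obtained the contraction factor $\sqrt{7/8}$, independently of $n$ and of the dimension [9]. Aab, Melnyk and Schmid recently improved it to $\sqrt{2/3}$ [1]. Both bounds rely on Euclidean geometry.

### 1.3 Contributions

Our main result is Theorem 5: for every $n\ge 4$, some nonsplit graph on $n$ nodes has radius at least $\lfloor\log\log n\rfloor$. Hence the bound of [11] has the right order, for single graphs as well as for sequences. The theorem also covers the stronger assumption that any $\ell$ nodes have a common in-neighbor.

Theorem 8 describes the spread of information round by round, up to a factor 11. It follows that the worst-case time to reach half of the nodes is $\log\log n+O(1)$. For reaching all the nodes, we do not determine the leading constant, which lies between 1 and 2.

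Finally, Theorem 13 shows that the independence from $n$ in [1, 9] does not extend to normed spaces. In $\ell_1$, every algorithm needs $\log\log n-O(1)$ rounds merely to halve the diameter. Algorithm 1 attains this order in every normed space.

Sections 2, 3 and 4 present these three results. Appendix A lists the notation, Appendix B gives two further consequences, and Appendix C contains all the proofs.

### 1.4 Overview and discussion of the construction

**Patterns.** Our graphs are directed and have a loop at every node. Given an integer $\ell\ge2$, a graph is *$\ell$-nonsplit* if every set of at most $\ell$ nodes has a common in-neighbor. Thus nonsplit means 2-nonsplit. An *$\ell$-nonsplit pattern* is a sequence $G_1,G_2,\dots$ of such graphs on the same nodes.

A node $u$ *reaches* $v$ in $t$ rounds if there are nodes $u=u_0,u_1,\dots,u_t=v$ with $u_{j-1}\to u_j$ in $G_j$ for each $j$. Because of the loops, $u$ then reaches $v$ in any larger number of rounds. The *radius* of a pattern is the least $t$ for which some node reaches every node in $t$ rounds. We identify a graph with the corresponding constant pattern, which recovers the usual radius.

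**Sketch of the approach.** Consider the probability measures on $m$ points, and draw an edge $x\to y$ whenever $x\ge y/2$. This infinite graph is nonsplit, since the midpoint of two measures is an in-neighbor of both. A measure that reaches the Dirac mass at $i$ in $t$ rounds must give $i$ a weight of at least $2^{-t}$. It can therefore reach at most $2^t$ Dirac masses, and the radius exceeds $t$ as soon as $m>2^t$.

**Obstacles.** A finite set with more than one point is never closed under midpoints. Replacing a midpoint by a nearby grid point does not suffice either. Rounding up increases the total mass, and rounding down destroys the edges.

We therefore round down in the definition of the edges as well. On the grid of step $2^{-t}$, the weights $1,\frac12,\dots,2^{-t}$ are unaffected by rounding, and these are the only ones used in the argument above. With $m=2^t+1$, the grid has at most $2^{2^{t+1}}$ points, which gives the double logarithm.

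## 2 Graphs of large radius from edgewise subdivisions

### 2.1 The rounding graph

For integers $m,q\ge1$, let
$$V(m,q)=\{x\in\mathbb Z_{\ge0}^m \mid x_1+\dots+x_m\le q\}.$$
Up to scaling, this is the vertex set of the $q$-fold edgewise subdivision of an $m$-simplex [6]. We call $qe_1,\dots,qe_m$ the *corners*. The *rounding graph* $H_\ell(m,q)$ has node set $V(m,q)$ and edges
$$x\to y\iff x\ge\lfloor y/\ell\rfloor,$$
where floors and inequalities are taken coordinatewise.

**Lemma 1.** *The graph $H_\ell(m,q)$ has $\binom{m+q}{q}$ nodes and is $\ell$-nonsplit.*

Its distances can be computed exactly.

**Lemma 2.** *For $t\ge1$, a node $x$ of $H_\ell(m,q)$ reaches $y$ in $t$ rounds if and only if $x\ge\lfloor y/\ell^t\rfloor$. If $q=\ell^t$ with $t\ge0$, then every node reaches at most $q$ corners in $t$ rounds. If moreover $m>q$, then the radius is exactly $t+1$.*

For instance, $H_2(9,8)$ is a nonsplit graph of radius 4 on 24310 nodes.

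To obtain any larger number of nodes, we duplicate some of them. Given a graph $H$ and a surjection $\pi$ from a finite set onto its nodes, the *pullback* $\pi^*H$ has an edge $u\to v$ whenever $\pi(u)\to\pi(v)$.

**Lemma 3.** *If $H$ is $\ell$-nonsplit,ered then so is $\pi^*H$. If $u$ reaches $v$ in $t$ rounds in $\pi^*H$, then $\pi(u)$ reaches $\pi(v)$ in $t$ rounds in $H$.*

### 2.2 The largest radius

Let $R_\ell(n)$ be the largest radius of an $\ell$-nonsplit graph on $n$ nodes, and $D_\ell(n)$ the largest radius of an $\ell$-nonsplit pattern on $n$ nodes. The next lemma, and the upper bound that follows from it, are in substance due to Függer, Nowak and Winkler [11]. We include their short proofs to obtain explicit constants for every $\ell$.

**Lemma 4.** *Consider an $\ell$-nonsplit pattern on $n$ nodes and a nonempty set $W$ of nodes. Let $t\ge0$ and $q=\ell^t$.*

1. *If $|W|\le q$, then some node reaches all of $W$ in $t$ rounds.*
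2. *In general, some node reaches at least $n^{-1/q}|W|$ nodes of $W$ in $t$ rounds.*

Together with the rounding graph, this gives our main result.

**Theorem 5.** *For all $\ell\ge2$ and $n\ge4$,*
$$\left\lfloor\log_\ell\frac{\log n}{2}\right\rfloor+1\;\le\; R_\ell(n)\;\le\; D_\ell(n)\;\le\;2\lfloor\log_\ell\log n\rfloor+2.$$
*In particular,*
$$\lfloor\log\log n\rfloor\;\le\; R_2(n)\;\le\; D_2(n)\;\le\;2\lfloor\log\log n\rfloor+2.$$

## 3 Slow spreading with nested label sets

A large radius only means that every source misses at least one node. In this section we show that the second part of Lemma 4, with $W$ the set of all nodes, is itself sharp for every $t$.

### 3.1 The label pattern

Fix $t\ge0$, $q=\ell^t$ and $m\ge q$. Assume that
$$n\ge N(m,q):=\sum_{a=1}^{q}\binom ma .$$
A *labeling* gives each of the $n$ nodes a nonempty list of at most $q$ distinct elements of $[m]=\{1,\dots,m\}$. We require that every nonempty subset of $[m]$ of size at most $q$ be the set of entries of some list. The first entry of the list of $v$ is its *label* $\lambda(v)$.

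For $0\le j\le t$, let $S_j(v)$ be the set of the first $\ell^{t-j}$ entries of the list of $v$, or of all its entries if there are fewer. Thus
$$S_0(v)\supseteq S_1(v)\supseteq\dots\supseteq S_t(v)=\{\lambda(v)\}.$$
The *label pattern* is defined, for $1\le j\le t$, by
$$u\to v\ \text{ in }G_j\iff S_{j-1}(u)\supseteq S_j(v).$$
Its later graphs are complete.

**Lemma 6.** *The label pattern is $\ell$-nonsplit. If $u$ reaches $v$ in $t$ rounds, then $\lambda(v)\in S_0(u)$.*

Each source therefore reaches nodes with at most $q$ different labels. To bound the number of such nodes, we balance the labels.

**Lemma 7.** *There is a labeling in which each element of $[m]$ is the label of at most $\lceil n/m\rceil$ nodes.*

### 3.2 The reach of the best source

Let $\sigma_\ell(n,t)$ be the largest integer such that, in every $\ell$-nonsplit pattern on $n$ nodes, some node reaches at least $\sigma_\ell(n,t)$ nodes in $t$ rounds.

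**Theorem 8.** *For all $\ell\ge2$, $n\ge1$ and $t\ge0$,*
$$n^{1-\ell^{-t}}\le\sigma_\ell(n,t)\le11\,n^{1-\ell^{-t}}.$$
*Consequently, for $n\ge4$, the least $t$ with $\sigma_2(n,t)\ge n/2$ lies strictly between $\log\log n-3$ and $\log\log n+1$.*

A single graph can be almost as slow.

**Proposition 9.** *For all $\ell\ge2$, $n\ge1$ and $t\ge0$, there is an $\ell$-nonsplit graph on $n$ nodes in which no node reaches more than $23\,n^{1-1/(\ell^t+1)}$ nodes in $t$ rounds.*

## 4 Approximate agreement as a broadcast problem

### 4.1 An obstruction in $\ell_1$

Each node $v$ now holds an input $x_v$ in a real normed space $X$. The nodes have identifiers, and they know $n$ and an upper bound $\Delta$ on the diameter of the inputs. In round $j$, each node receives the states of its in-neighbors in $G_j$. Algorithms are deterministic, and memory and messages are unrestricted.

An algorithm solves *$\varepsilon$-agreement in $t$ rounds* if, for all such inputs and all nonsplit patterns, the outputs after round $t$ satisfy two conditions.

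- **Validity:** they lie in the convex hull of the inputs.
- **Agreement:** they have diameter at most $\varepsilon\Delta$.

We write $T_X(n,\varepsilon)$ for the least $t$ for which such an algorithm exists.

Suppose that the inputs are distinct basis vectors of the sequence space $\ell_1$. Then the outputs are probability vectors, and they can only be close if their supports overlap substantially. The label pattern prevents this.

**Lemma 10.** *Let $n\ge4$ and $s=\lfloor\log\log n\rfloor-1$. No algorithm solves $\frac12$-agreement in $\ell_1$ in $s$ rounds.*

Each further round improves the accuracy by a factor of at most 2. This is the deaf-node argument of Függer, Nowak and Schwarz [10], in the form that we need.

**Lemma 11.** *Let $n\ge3$. If $\varepsilon$-agreement in $X$ is solvable in $t+1$ rounds, then $2\varepsilon$-agreement in $X$ is solvable in $t$ rounds.*

### 4.2 Full algorithm

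Conversely, once some input is known to every node, the nodes can approximately agree on a probability vector. Algorithm 1 runs the midpoint rule of [3] on the indicator functions of the known inputs. It then applies exponential weights, whose stability under small changes of the scores is familiar from the exponential mechanism [14].

> **Algorithm 1.** Approximate agreement in a normed space, at node $v$.
>
> **Input:** a vector $x_v$, the number of nodes $n\ge4$, and $0<\varepsilon\le\frac12$.
>
> **Output:** a convex combination of the inputs.
>
> 1. In every round, forward all the pairs $(u,x_u)$ known so far.
> 2. After $2\lfloor\log\log n\rfloor+2$ rounds, set $h_v(u)=1$ if $(u,x_u)$ is known, and $h_v(u)=0$ otherwise.
> 3. In each of the next $\lceil\log(3\ln(n+1)/\varepsilon)\rceil$ rounds, send $h_v$. For each $u$, replace $h_v(u)$ by the average of the smallest and the largest value $h_w(u)$ received.
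> 4. Set $a_v(u)=(n+1)^{h_v(u)}-1$ and $p_v=a_v/\|a_v\|_1$.
> 5. Return $\sum_u p_v(u)\,x_u$.

**Proposition 12.** *Algorithm 1 solves $\varepsilon$-agreement in every normed space.*

Combining these statements gives the worst case over all normed spaces.

**Theorem 13.** *Let $n\ge4$ and $0<\varepsilon\le\frac12$. Every normed space $X$ satisfies*
$$T_X(n,\varepsilon)\le\log(1/\varepsilon)+3\log\log n+5,$$
*and*
$$T_{\ell_1}(n,\varepsilon)>\log(1/\varepsilon)+\lfloor\log\log n\rfloor-2.$$

## A Notation

| Symbol | Meaning |
|---|---|
| $\ell$ | Any $\ell$ nodes have a common in-neighbor (Section 1.4) |
| $V(m,q)$, $H_\ell(m,q)$ | Lattice points of a simplex, rounding graph (Section 2.1) |
| $R_\ell(n)$, $D_\ell(n)$ | Largest radius of a graph, of a pattern (Section 2.2) |
| $S_j(v)$, $\lambda(v)$ | Nested sets and label of a node (Section 3.1) |
| $\sigma_\ell(n,t)$ | Guaranteed reach in $t$ rounds (Section 3.2) |
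| $\ell_1$ | Space of absolutely summable real sequences |
| $T_X(n,\varepsilon)$ | Rounds needed for $\varepsilon$-agreement in $X$ (Section 4.1) |

## B Applications

**Example 14 (set agreement).** In $k$-set agreement [8], every node outputs one of the inputs, and at most $k$ distinct values may be output. Consensus is the case $k=1$.

Suppose that a deterministic algorithm solves this task in $t$ rounds, and give the nodes distinct inputs. A node can only output the input of a node that has reached it. Otherwise, replacing the unseen inputs by its own would leave its output unchanged and make it invalid. Hence some $k$ nodes together reach all the nodes, and one of them reaches at least $n/k$.

Theorem 8 gives $n/k\le 11\,n^{1-2^{-t}}$, that is, for $n\ge2$,
$$t\ge\log\log n-\log\log(11k).$$
This argument involves a single pattern, so the bound holds even if the nodes know that pattern in advance.

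**Example 15 (scrambling matrices).** A stochastic matrix is *scrambling* if any two rows have positive entries in a common column [13]. Given a nonsplit graph, choose a stochastic matrix $P$ with $P_{vu}>0$ exactly when $u\to v$. It is scrambling. Column $u$ of $P^t$ is positive exactly when $u$ reaches every node in $t$ rounds.

By Theorem 5, for each $n\ge4$ there is thus an $n\times n$ scrambling matrix $P$ with positive diagonal such that $P^t$ has a zero in every column for all $t<\lfloor\log\log n\rfloor$.

## C Proofs

### C.1 Proofs for Section 2

**Proof of Lemma 1.** After adding a slack coordinate, the nodes are the nonnegative integer solutions of $x_0+\dots+x_m=q$. There are $\binom{m+q}{q}$ of them. Every node has a loop, since $x\ge\lfloor x/\ell\rfloor$.

Given nodes $y^1,\dots,y^\ell$, not necessarily distinct, put
$$x=\left\lfloor\frac{y^1+\dots+y^\ell}{\ell}\right\rfloor.$$
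The coordinates of $x$ are nonnegative integers with sum at most $q$, so $x$ is a node. Moreover, $x\ge\lfloor y^j/\ell\rfloor$ for every $j$. Hence $x$ is a common in-neighbor. ∎

**Proof of Lemma 2.** The map $\phi(y)=\lfloor y/\ell\rfloor$ sends $V(m,q)$ to itself and is monotone. Its iterates are $\phi^j(y)=\lfloor y/\ell^j\rfloor$.

Suppose that $x=u_0\to u_1\to\dots\to u_t=y$. By monotonicity,
$$u_0\ge\phi(u_1)\ge\phi^2(u_2)\ge\dots\ge\phi^t(u_t),$$
so $x\ge\phi^t(y)$. This implication also holds for $t=0$. Conversely, if $t\ge1$ and $x\ge\phi^t(y)$, then
$$x\to\phi^{t-1}(y)\to\dots\to\phi(y)\to y$$
is a walk of length $t$.

Now let $q=\ell^t$. If $x$ reaches the corner $qe_i$ in $t$ rounds, then $x\ge\phi^t(qe_i)=e_i$. Since $x$ has at most $q$ nonzero coordinates, it reaches at most $q$ corners. When $m>q$, the radius therefore exceeds $t$. Finally, $\phi^{t+1}(y)=0$ for every node $y$, so every node reaches every node in $t+1$ rounds. ∎

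**Proof of Lemma 3.** The pullback has all its loops, because $H$ does. Given at most $\ell$ nodes, choose a common in-neighbor of their images. It has a preimage, since $\pi$ is onto, and any such preimage is a common in-neighbor of the given nodes. The second statement holds because $\pi$ maps edges to edges. ∎

**Proof of Lemma 4.** For the first part, we use induction on $t$. The case $t=0$ is trivial. For $t\ge1$, split $W$ into at most $\ell^{t-1}$ groups of at most $\ell$ nodes. Choose a common in-neighbor of each group in $G_t$. By induction, some node reaches all the chosen nodes in $t-1$ rounds, and it then reaches all of $W$ in $t$ rounds.

For the second part, let $W_u$ be the set of nodes of $W$ that $u$ reaches in $t$ rounds. By the first part, every $q$-tuple of nodes of $W$ belongs to $(W_u)^q$ for some $u$. Therefore
$$|W|^q\le\sum_u|W_u|^q\le n\max_u|W_u|^q .$$
Taking $q$-th roots gives the claim. ∎

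**Proof of Theorem 5.** We treat the two bounds separately.

*Lower bound.* Let $t=\lfloor\log_\ell(\frac12\log n)\rfloor$ and $q=\ell^t$. Since $n\ge4$, we have $t\ge0$. By the choice of $t$, we also have $4^q\le n$.

By Lemmas 1 and 2, the graph $H_\ell(q+1,q)$ is $\ell$-nonsplit and has radius $t+1$. Its number of nodes is
$$\binom{2q+1}{q}=\frac12\left(\binom{2q+1}{q}+\binom{2q+1}{q+1}\right)\le4^q\le n.$$
By Lemma 3, a pullback of this graph to $n$ nodes is $\ell$-nonsplit and has radius at least $t+1$. For $\ell=2$, we have $t+1=\lfloor\log\log n\rfloor$.

*Upper bound.* Let $s=\lfloor\log_\ell\log n\rfloor+1$ and $q=\ell^s$. Then $q>\log n$, so $n^{-1/q}>\frac12$.

Apply the second part of Lemma 4 to the pattern $G_{s+1},G_{s+2},\dots$, repeatedly, each time taking for $W$ the set of nodes not yet reached. Each application removes at least half of $W$. Since $2^{-q}n<1$, we obtain at most $q$ nodes that together reach every node during rounds $s+1,\dots,2s$.

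By the first part of Lemma 4, one node reaches all of these during rounds $1,\dots,s$. Hence $D_\ell(n)\le2s$. The inequality $R_\ell(n)\le D_\ell(n)$ holds by definition. ∎

### C.2 Proofs for Section 3

**Proof of Lemma 6.** The graph $G_j$ has all its loops, since $S_{j-1}(v)\supseteq S_j(v)$. Given nodes $v_1,\dots,v_\ell$, the set
$$S=S_j(v_1)\cup\dots\cup S_j(v_\ell)$$
is nonempty and has at most $\ell^{t-j+1}\le q$ elements. Choose a node $u$ whose list consists of the elements of $S$. This list has length at most $\ell^{t-j+1}$, so $S_{j-1}(u)=S$. Thus $u$ is a common in-neighbor of $v_1,\dots,v_\ell$ in $G_j$.

If $u$ reaches $v$ through $u=u_0,u_1,\dots,u_t=v$, then
$$S_0(u_0)\supseteq S_1(u_1)\supseteq\dots\supseteq S_t(u_t)=\{\lambda(v)\}.$$
This proves the second statement. ∎

**Proof of Lemma 7.** Let $\mathcal A$ be the family of nonempty subsets of $[m]$ of size at most $q$, and let $N=|\mathcal A|$. By symmetry, for every $i\in[m]$,
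$$\sum_{S\in\mathcal A,\ i\in S}\frac1{|S|}=\frac Nm .$$
Hence any subfamily $\mathcal B\subseteq\mathcal A$, with union $U$, satisfies
$$|\mathcal B|=\sum_{i\in U}\ \sum_{S\in\mathcal B,\ i\in S}\frac1{|S|}\le|U|\,\frac Nm\le|U|\left\lceil\frac nm\right\rceil .$$

Apply Hall's marriage theorem with $\lceil n/m\rceil$ copies of each element of $[m]$. It selects one element in each $S\in\mathcal A$, in such a way that no element is selected more than $\lceil n/m\rceil$ times. For each $S$, create a node whose list enumerates $S$, starting with the selected element.

Give the remaining $n-N$ nodes lists of length one. This can be done without exceeding the bound, since $m\lceil n/m\rceil\ge n$. ∎

**Proof of Theorem 8.** The lower bound is Lemma 4, with $W$ the set of all nodes.

For the upper bound, put $q=\ell^t$ and $y=n^{1/q}$. If $y<e$, then $n<11n/y$ and there is nothing to prove. Otherwise, let $m=\lfloor qy/e\rfloor$, so that $m\ge q$ and $m\ge qy/(2e)$. The usual estimate for sums of binomial coefficients gives
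$$m\le N(m,q)\le(em/q)^q\le y^q=n.$$
We may therefore form the label pattern, using the labeling of Lemma 7. By Lemma 6, each node reaches at most
$$q\left\lceil\frac nm\right\rceil\le\frac{2qn}{m}\le\frac{4en}{y}<11\,n^{1-1/q}$$
nodes in $t$ rounds.

For the last statement, take $\ell=2$. If $t=\lceil\log\log n\rceil$, then the lower bound gives $\sigma_2(n,t)\ge n/2$. Conversely, if $\sigma_2(n,t)\ge n/2$, then the upper bound gives $n^{2^{-t}}\le22$. Hence
$$t\ge\log\log n-\log\log22>\log\log n-3,$$
as claimed. ∎

**Proof of Proposition 9.** Put $q=\ell^t$ and $y=n^{1/(q+1)}$. If $y<2e$, then the complete graph satisfies the bound. Otherwise, let $m=\lfloor qy/(2e)\rfloor$, so that $m\ge q$ and $m\ge qy/(4e)$. The number $N$ of nodes of $H_\ell(m,q)$ satisfies
$$m\le N=\binom{m+q}{q}\le(2em/q)^q\le y^q=n/y .$$

Add $n-N$ copies of the corners, distributed as evenly as possible, and take the corresponding pullback. By Lemmas 2 and 3, in $t$ rounds a node reaches copies of at most $q$ corners. In total, it reaches at most
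$$N+q\left\lceil\frac nm\right\rceil\le\frac ny+\frac{2qn}{m}\le(1+8e)\frac ny<\frac{23\,n}{y}$$
nodes. ∎

### C.3 Proofs for Section 4

**Proof of Lemma 10.** We first note that the output of a node $v$ lies in the convex hull of the inputs of the nodes that have reached $v$. Indeed, replace every other input by $x_v$. This does not increase the diameter of the inputs, and it does not change the state of $v$. Validity in the modified execution gives the claim.

Let $q=2^s$ and $m=2q$. Then $N(m,q)<2^m\le n$, so we may form the label pattern with $\ell=2$ and $t=s$. Give each node $u$ its own basis vector $e_u\in\ell_1$ as input, and take $\Delta=2$.

For each $i\in[m]$, choose a node whose list is $(i)$, and let $p_i$ be its output. This is a probability vector indexed by the nodes. By the first paragraph and Lemma 6, $p_i(u)>0$ implies $i\in S_0(u)$. So for each $u$, at most $q$ of the numbers $p_1(u),\dots,p_m(u)$ are nonzero. Summing over ordered pairs, we obtain
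$$\sum_{i\ne j}\sum_u\min\{p_i(u),p_j(u)\}\le\sum_u\sum_i(q-1)\,p_i(u)=(q-1)m .$$
Some pair $i\ne j$ therefore satisfies
$$\sum_u\min\{p_i(u),p_j(u)\}\le\frac{q-1}{2q-1}<\frac12 .$$
For this pair,
$$\|p_i-p_j\|_1=2-2\sum_u\min\{p_i(u),p_j(u)\}>1=\frac\Delta2 ,$$
so $\frac12$-agreement fails. ∎

**Proof of Lemma 11.** Let $F_v$ be the graph in which $v$ hears only from itself, and every other node hears from all the nodes. It is nonsplit, since every node hears from $v$.

Run the given algorithm for $t$ rounds. Let each node $v$ output the value $z_v$ that it would output if the next graph were $F_v$. It can compute $z_v$ from its own state. This value is valid, because it is an output of the given algorithm in a nonsplit pattern.

Given $u\ne v$, choose a third node $w$. It receives the same messages whether the next graph is $F_u$ or $F_v$, so it outputs the same value $z$ in both cases. Agreement in these two executions gives
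$$\|z_u-z_v\|\le\|z_u-z\|+\|z-z_v\|\le2\varepsilon\Delta ,$$
as required. ∎

**Proof of Proposition 12.** We check the two conditions in turn.

*Validity.* The scores $h_v(u)$ stay in $[0,1]$. By induction on the rounds, $h_v(u)>0$ implies that $v$ knows $(u,x_u)$, since these pairs are forwarded along with the scores.

By Theorem 5, some node $u_*$ has reached every node by Step 2. Hence $h_v(u_*)=1$ for all $v$, and Step 3 preserves this. It follows that $\|a_v\|_1\ge n$. So $p_v$ is a well-defined probability vector supported on inputs known to $v$, and the output is valid.

*Agreement.* Fix $u$, and suppose that the scores $h_v(u)$ have diameter $\delta$ before some round of Step 3. Let $[\alpha,\beta]$ and $[\alpha',\beta']$ be the ranges of the scores received by two nodes. These intervals intersect, because the graph is nonsplit. In particular $\alpha\le\beta'$, and so
$$\frac{\alpha+\beta}{2}-\frac{\alpha'+\beta'}{2}\le\frac{\beta-\alpha'}{2}\le\frac\delta2 .$$
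Thus each round halves the diameter. At the end, all $u,v,w$ satisfy
$$\ln(n+1)\,|h_v(u)-h_w(u)|\le\varepsilon/3 .$$
By the mean value theorem,
$$|a_v(u)-a_w(u)|\le\frac\varepsilon3\,\bigl(a_v(u)+a_w(u)+1\bigr).$$

Write $A=\|a_v\|_1$ and $B=\|a_w\|_1$, and assume that $A\ge B$. Summing over $u$ and using $n\le A$, we get
$$\|a_v-a_w\|_1\le\frac\varepsilon3(A+B+n)\le\varepsilon A .$$
Consequently,
$$\|p_v-p_w\|_1\le\frac{\|a_v-a_w\|_1}{A}+\frac{A-B}{A}\le2\varepsilon .$$

The positive and negative parts of $p_v-p_w$ have the same mass $\mu\le\varepsilon$. The difference of the two outputs is therefore $\mu$ times a difference of two points in the convex hull of the inputs. Its norm is at most $\varepsilon\Delta$. ∎

**Proof of Theorem 13.** For $n\ge4$ we have $\ln(n+1)\le\log n$. Hence Algorithm 1 uses at most
$$\bigl(2\log\log n+2\bigr)+\bigl(\log\log n+\log(1/\varepsilon)+\log3+1\bigr)$$
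rounds. Together with Proposition 12, this gives the upper bound.

For the lower bound, let $s=\lfloor\log\log n\rfloor-1$, and suppose that $\varepsilon$-agreement in $\ell_1$ is solvable in $t$ rounds. An algorithm may ignore additional rounds, and $\varepsilon\le\frac12$, so Lemma 10 implies $t>s$.

Applying Lemma 11 a total of $t-s$ times, we solve $2^{t-s}\varepsilon$-agreement in $s$ rounds. By Lemma 10 again, $2^{t-s}\varepsilon>\frac12$. Therefore
$$t>\log(1/\varepsilon)+s-1=\log(1/\varepsilon)+\lfloor\log\log n\rfloor-2,$$
which completes the proof. ∎
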